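\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dtv}{d_{\rm TV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Parity and the fourth moment theorem\\ on sums of Wiener chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fourth moment theorem is known to hold on the sum of two Wiener chaoses of opposite parity, and to fail on the sum of the first and third chaoses. We prove that it fails on the sum of the chaoses of orders $p<q$ whenever $p$ and $q$ have the same parity and $q\le 3p$, and also when $q=5p$. In all these cases no finite number of moments can replace the fourth one. As a consequence, normal convergence of Gaussian polynomials with Hermite rank at least $d$ and degree at most $N$ is determined by finitely many moments if and only if $N\le d+1$. For an arbitrary finite set of orders, we show that the variance appearing in the Malliavin--Stein bound is controlled by the fourth cumulant if and only if no two orders have the same parity. An application to rates of convergence in the Breuer--Major theorem is given.
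\end{abstract}

\section{Introduction}

Let $\cH_q$ be the $q$th Wiener chaos of an isonormal Gaussian process over an infinite-dimensional separable Hilbert space $\HH$. For a finite nonempty set $S$ of positive integers, put
\[
\cH_S=\bigoplus_{q\in S}\cH_q .
\]
We write $\kappa_j(F)$ for the $j$th cumulant of $F$, so that $\kappa_4(F)=\EE(F^4)-3\EE(F^2)^2$ on $\cH_S$. We also set $\Gamma(F)=\langle DF,-DL^{-1}F\rangle_\HH$, where $D$ is the Malliavin derivative and $L$ is the Ornstein--Uhlenbeck generator. The letter $Z$ stands for a standard Gaussian variable.

We say that \emph{the fourth moment theorem holds on $\cH_S$} if every sequence $F_n\in\cH_S$ with $\EE(F_n^2)\to1$ and $\EE(F_n^4)\to3$ converges in law to $Z$. We say that \emph{a finite moment theorem holds on $\cH_S$} if there is an integer $m$ such that the same conclusion follows from $\EE(F_n^j)\to\EE(Z^j)$ for $1\le j\le m$.

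Nualart and Peccati \cite{nupe} discovered that the fourth moment theorem holds on each single chaos. Nourdin and Peccati \cite{np09,np-book,np15} obtained the following quantitative forms in the total variation distance.

\begin{theorem}\label{thm.fixed}
Let $q\ge2$ and let $F\in\cH_q$ have variance one. Then
\begin{equation}\label{ms}
\dtv(F,Z)\le 2\sqrt{\Var\Gamma(F)}\le 2\sqrt{\kappa_4(F)/3}.
\end{equation}
Moreover, $\dtv(F,Z)$ is bounded above and below by positive multiples, depending only on $q$, of $\max\{|\kappa_3(F)|,\kappa_4(F)\}$.
\end{theorem}

In their work on the Breuer--Major theorem, Nualart and Zhou \cite{nz} asked how much of Theorem \ref{thm.fixed} survives outside a fixed chaos. They did not expect the third and fourth cumulants to suffice in general, and they based their estimates on other functionals. A first positive answer was given by Basse-O'Connor, Kramer-Bang and Svendsen \cite{bks}.

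\begin{prop}\label{prop.bks}
If $p$ and $q$ have opposite parity, the fourth moment theorem holds on $\cH_p\oplus\cH_q$. It does not hold on $\cH_1\oplus\cH_3$.
\end{prop}

The authors of \cite{bks} also showed that their counterexample has no direct analogue for $(p,q)=(1,5)$: the fourth cumulant of $aH_1(U)+H_5(V)$ is positive whenever $U$ and $V$ are jointly Gaussian and standard. They left open whether the theorem fails for other pairs of the same parity. Since then, Wasserstein bounds and a free analogue have been obtained for sums of two chaoses \cite{cl1,cl2}, and the Edgeworth expansions of \cite{mps} have been extended to finite sums of chaoses \cite{man}. To the best of our knowledge, the published results do not decide the following question even for $S=\{d,d+1,d+2\}$ with general $d$.

\medskip\noindent
{\bf Question:} For which sets $S$ does the fourth moment theorem, or at least a finite moment theorem, hold on $\cH_S$?

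\medskip
The purpose of this paper is to show that parity decides the answer, unless the orders of equal parity in $S$ are widely separated. Our results are the following.

\begin{itemize}
\item[(i)] Let $p<q$ have the same parity, and suppose that $q\le3p$ or $q=5p$. For every $m$, the space $\cH_p\oplus\cH_q$ contains a non-Gaussian variable whose first $m$ moments are those of $Z$ (Theorem \ref{thm.main}). This covers all the pairs $(d,d+2)$, as well as the pair $(1,5)$ singled out in \cite{bks}.

\item[(ii)] Let $S$ be an interval of integers, or any subset of $[d,3d]$. If no two elements of $S$ have the same parity, the fourth moment theorem holds. Otherwise no finite moment theorem holds (Theorem \ref{thm.sets}). In particular,
\[
\text{a finite moment theorem holds on }\cH_d\oplus\cdots\oplus\cH_N
\quad\Longleftrightarrow\quad N\le d+1 .
\]
A set $S\subset[1,N]$ that admits a finite moment theorem has at most $2+2\log_3N$ elements.

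\item[(iii)] For every finite set $S$, an inequality $\Var\Gamma(F)\le C|\kappa_4(F)|$, as in \eqref{ms}, holds on $\cH_S$ if and only if no two elements of $S$ have the same parity (Theorem \ref{thm.sets}).
\end{itemize}

The positive statements in (ii) and (iii) are due to \cite{nupe,np09,bks}; our contribution is the converse statements. We do not decide whether the qualitative fourth moment theorem holds for pairs of the same parity with $q>3p$ and $q\ne5p$.

The main task is to make the fourth cumulant negative. Let $\xi$ be an almost Gaussian element of $\cH_p$, independent of $Y\in\cH_{q-p}$. Then $\xi(t-Y/(2t))$ belongs to $\cH_p\oplus\cH_q$, and for large $t$ its conditional variance is close to $t^2-Y$. Adding this variable to another variable $V$ cancels the contribution to $\kappa_4$ of the component of order $q-p$ of $V^2$. This is enough when $2p\le q\le3p$. The same device transports a negative fourth cumulant from $(p,q)$ to $(p+a,q+a)$, where $a=(q-p)/2$, and this gives all pairs with $q<2p$. For $q=5p$ we also need to cancel part of a second component of $V^2$. Finally, we show that all higher even cumulants take both signs, and we combine independent copies to make finitely many of them vanish exactly.

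Section 2 collects the facts we need about chaoses, cumulants and weighted polynomials. Section 3 presents the basic construction and reduces the problem to the sign of the fourth cumulant. The main results are stated and proved in Section 4. Section 5 contains an application to the Breuer--Major theorem. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}

\subsection{Gaussian analysis and Malliavin calculus}

We refer to \cite{np-book} for the standard facts in this subsection. The Hermite polynomials are defined by $H_0=1$, $H_1(x)=x$ and $H_{k+1}(x)=xH_k(x)-kH_{k-1}(x)$. They satisfy $\EE(H_j(Z)H_k(Z))=k!\,\mathbf 1_{\{j=k\}}$ and
\begin{equation}\label{squares}
H_1^2=H_2+1,\qquad H_2^2=H_4+4H_2+2,\qquad H_3^2=H_6+9H_4+18H_2+6 .
\end{equation}
In particular, $\EE(H_2(Z)^4)=60$ and $\EE(H_3(Z)^4)=3348$.

If $F\in\cH_p$ and $G\in\cH_q$ are built on orthogonal subspaces of $\HH$, they are independent and $FG\in\cH_{p+q}$. We denote by $\cH_S^0$ the set of elements of $\cH_S$ that are polynomials in finitely many variables of the isonormal process. Since $\HH$ is infinite-dimensional, sums of independent copies of such elements can be realized in $\cH_S^0$. By hypercontractivity, on a fixed finite sum of chaoses the norms $\|F\|_{L^r(\Omega)}$ and $\|DF\|_{L^r(\Omega;\HH)}$, $r<\infty$, are bounded by a constant times $\|F\|_{L^2(\Omega)}$.

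The first inequality in \eqref{ms} is valid for every $F\in\cH_S$ of variance one. The second one, written as $\Var\Gamma(F)\le\kappa_4(F)/3$, is homogeneous and holds on every $\cH_q$, $q\ge1$.

Let $J_k$ be the projection onto $\cH_k$, and let $F\in\cH_p$ and $G\in\cH_q$ with $p<q$. The product formula gives
\[
FG=\sum_{r=0}^pJ_{p+q-2r}(FG),\qquad
\langle DF,DG\rangle_\HH=\sum_{r=1}^p r\,J_{p+q-2r}(FG).
\]
It is known that $\EE(J_{p+q}(FG)^2)\ge\EE(F^2)\EE(G^2)$; see \cite{uz,nr}. Therefore
\begin{equation}\label{mixed}
\EE\big(\langle DF,DG\rangle_\HH^2\big)\le p^2\Cov(F^2,G^2).
\end{equation}

\subsection{Cumulants}

For a random variable $X$ with moments of all orders, we write
\[
K_X(s)=\log\EE(e^{sX})=\sum_{j\ge1}\kappa_j(X)\frac{s^j}{j!}.
\]
All such expressions are formal power series in $s$, so no exponential moments are required. Limits of formal series are taken coefficient by coefficient.

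Suppose that $V$ is centered and that, conditionally on $(V,\Sigma)$, the variable $X$ has law $N(V,\Sigma)$. Then $\EE(X^2)=\EE(V^2+\Sigma)$ and $\EE(X^4)=\EE(V^4+6V^2\Sigma+3\Sigma^2)$. This yields a special case of the law of total cumulance \cite{bri}:
\begin{equation}\label{total4}
\kappa_4(X)=\kappa_4(V)+6\Cov(V^2,\Sigma)+3\Var(\Sigma).
\end{equation}
If $V=0$, then $K_X(s)=K_\Sigma(s^2/2)$, that is,
\begin{equation}\label{totalk}
\kappa_{2k}(X)=(2k-1)!!\,\kappa_k(\Sigma).
\end{equation}

We will also use a shift formula. Let $\eta$ and $A$ be independent standard Gaussian variables, let $Q$ be a polynomial and let $\tau\in\R$. Then
\begin{equation}\label{shift}
\EE\big(e^{s\tau\eta+sQ(\eta,A)}\big)=e^{s^2\tau^2/2}\,\EE\big(e^{sQ(\eta+s\tau,A)}\big).
\end{equation}
Indeed, $\EE(e^{s\tau\eta}Q(\eta,A)^j)=e^{s^2\tau^2/2}\EE(Q(\eta+s\tau,A)^j)$ for each $j$, and it suffices to multiply by $s^j/j!$ and sum.

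\subsection{Weighted polynomials}

A chaos of any order contains variables that are almost Gaussian, and it is convenient to compute with their limits. Let $\xi_1,\dots,\xi_r$ be independent standard Gaussian variables, and assign to each $\xi_i$ a positive integer $w_i$, called its \emph{weight}. The weight of the product $\prod_iH_{k_i}(\xi_i)$ is $\sum_ik_iw_i$. We denote by $\cW_S$ the collection of all linear combinations of such products with weights in $S$, for all choices of the finite family and of its weights. We abbreviate $\cW_{\{q\}}$ and $\cW_{\{p,q\}}$ to $\cW_q$ and $\cW_{p,q}$.

A \emph{new variable} is a standard Gaussian variable independent of all those already in use. If $P\in\cW_S$ and $\xi$ is a new variable of weight $w$, then $\xi P\in\cW_{S+w}$.

For $P\in\cW_S$, let $P^\sharp$ be obtained from $P$ by dividing each Hermite product by its weight, and set
\begin{equation}\label{gammaw}
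\Gamma_w(P)=\sum_{i=1}^rw_i\,\partial_iP\,\partial_iP^\sharp .
\end{equation}
Lemma \ref{lem.transfer} in the Appendix provides $F_n\in\cH_S^0$ such that
\begin{equation}\label{transfer}
\kappa_j(F_n)\to\kappa_j(P)\quad\text{for all }j,\qquad
\Var\Gamma(F_n)\to\Var\Gamma_w(P).
\end{equation}
This kind of approximation is classical \cite{rv}. Polynomials in asymptotically Gaussian chaos variables also underlie the description of the weak limits of Gaussian polynomials in \cite{hmp,ass}.

\section{Basic constructions}

In this section $p<q$ are any two positive integers of the same parity, and $a=(q-p)/2$. Given $V\in\cW_{p,q}$ and $R,Y\in\cW_{q-p}$, written in a common family of weighted variables, define
\begin{equation}\label{Lambda}
\Lambda(V,R,Y)=\kappa_4(V)+6\Cov(V^2,R^2-Y)+3\Var(R^2-Y).
\end{equation}

\begin{prop}\label{prop.basic}
Let $\xi$ and $\xi'$ be new variables of weight $p$. For $t>0$, set
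\[
X_t=V+\xi'R+\xi\Big(t-\frac{Y}{2t}\Big).
\]
Then $X_t\in\cW_{p,q}$, and $\kappa_4(X_t)\to\Lambda(V,R,Y)$ as $t\to\infty$. If $V=0$, then for every $k\ge2$,
\[
\lim_{t\to\infty}\kappa_{2k}(X_t)=(2k-1)!!\,\kappa_k(R^2-Y).
\]
\end{prop}

\begin{proof}
The term $t\xi$ has weight $p$, while $\xi'R$ and $\xi Y$ have weight $q$. Conditionally on all the variables other than $\xi$ and $\xi'$, the law of $X_t$ is Gaussian with mean $V$ and variance
\[
\Sigma_t=t^2+R^2-Y+\frac{Y^2}{4t^2}.
\]
The constant $t^2$ has no effect on covariances or on cumulants of order at least two, and the last term tends to zero in every $L^r$. The result follows from \eqref{total4} and \eqref{totalk}.
\end{proof}

The next proposition shows that the fourth cumulant is the only even cumulant of order greater than two that can have a constant sign.

\begin{prop}\label{prop.high}
On $\cW_{p,q}$, the cumulant $\kappa_{2k}$ takes positive values for every $k\ge2$, and negative values for every $k\ge3$.
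\end{prop}

\begin{proof}
By Proposition \ref{prop.basic}, it is enough to find $R,Y\in\cW_{2a}$ such that $\kappa_k(R^2-Y)$ has the required sign. Let $A$ have weight $a$ and put $H=H_2(A)\in\cW_{2a}$. We have
\begin{equation}\label{chi}
K_H(z)=-z-\tfrac12\log(1-2z),
\end{equation}
so that $\kappa_k(H)>0$ for all $k\ge2$. The choice $R=0$, $Y=-H$ gives the positive values. The choice $R=0$, $Y=H$ gives a negative value for $k=3$.

Now fix $k\ge4$. Let $\eta$ be a new variable of weight $2a$, and let $c=\cos(\pi/k)$. For $\varepsilon,\tau>0$, take
\[
Y=-\tau\eta-cH,\qquad R=\varepsilon H-\frac{\eta}{4\varepsilon\tau}.
\]
By \eqref{shift},
\[
K_{R^2-Y}(s)-\frac{s^2\tau^2}{2}
=\log\EE\exp\Big(csH+s\Big(\varepsilon H-\frac{s}{4\varepsilon}-\frac{\eta}{4\varepsilon\tau}\Big)^2\Big).
\]
Each coefficient on the right is a polynomial in $1/\tau$. As $\tau\to\infty$, the series therefore converges to
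\[
\frac{s^3}{16\varepsilon^2}+\log\EE\exp\Big(\Big(cs-\frac{s^2}2\Big)H+s\varepsilon^2H^2\Big).
\]
Since $k\ge4$, the first term does not contribute to the coefficient of $s^k$. By \eqref{chi}, as $\varepsilon\to0$ the second term converges to
\[
-cs+\frac{s^2}{2}-\frac12\log(1-2cs+s^2)
=-cs+\frac{s^2}2+\sum_{j\ge1}\frac{\cos(j\pi/k)}{j}\,s^j .
\]
Here the coefficient of $s^k$ is $-1/k$. Hence $\kappa_k(R^2-Y)<0$ if we first choose $\varepsilon$ small and then $\tau$ large.
\end{proof}

\begin{prop}\label{prop.reduction}
Suppose that $\kappa_4(P)<0$ for some $P\in\cW_{p,q}$. Then, for every $k\ge2$, there is a symmetric random variable $F\in\cH^0_{\{p,q\}}$ such that
\begin{equation}\label{match}
\EE(F^j)=\EE(Z^j)\quad\text{for }1\le j\le 2k-1,\qquad \EE(F^{2k})\ne\EE(Z^{2k}).
\end{equation}
The sign of $\EE(F^{2k})-\EE(Z^{2k})$ can be prescribed.
\end{prop}

\begin{proof}
By the hypothesis, Proposition \ref{prop.high} and \eqref{transfer}, each $\kappa_{2j}$ with $j\ge2$ takes both signs on $\cH^0_{\{p,q\}}$. Subtracting an independent copy makes a variable symmetric and doubles its even cumulants. Thus Lemma \ref{lem.cancel} applies to the class of symmetric elements of $\cH^0_{\{p,q\}}$. It provides an element whose cumulants of orders $3,\dots,2k-1$ vanish and whose cumulant of order $2k$ is nonzero, with the prescribed sign. Dividing by its standard deviation gives \eqref{match}, with $\EE(F^{2k})-\EE(Z^{2k})=\kappa_{2k}(F)$.
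\end{proof}

\section{Main results}

\begin{theorem}\label{thm.main}
Let $p<q$ be positive integers of the same parity, with $q\le3p$ or $q=5p$. For every $k\ge2$ there is a symmetric $F\in\cH_p\oplus\cH_q$, which is a polynomial in finitely many Gaussian variables, satisfying \eqref{match}. The sign of $\EE(F^{2k})-\EE(Z^{2k})$ can be prescribed. In particular, no finite moment theorem holds on $\cH_p\oplus\cH_q$.
\end{theorem}

The last assertion follows by considering constant sequences. By Proposition \ref{prop.reduction}, we only need an element of $\cW_{p,q}$ with negative fourth cumulant. By Proposition \ref{prop.basic}, it is enough to find $V$, $R$ and $Y$ with $\Lambda(V,R,Y)<0$. We do this in the next three subsections.

In the first two we take $R=0$, and $Y$ is a part of the Hermite expansion of $V^2$. In this situation $\Cov(V^2,Y)=\EE(Y^2)$, and \eqref{Lambda} becomes
\begin{equation}\label{Lambda0}
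\Lambda(V,0,Y)=\kappa_4(V)-3\,\EE(Y^2).
\end{equation}

\subsection{Case $2p\le q\le3p$}\label{sec.base}

Suppose first that $2p<q<3p$. Let $A$ and $B$ be independent, with weights $(3p-q)/2$ and $q-2p$ respectively. Both weights are positive integers. Set
\[
V=H_2(A)B\in\cW_p,\qquad Y=4H_2(A)H_2(B)\in\cW_{q-p}.
\]
By \eqref{squares},
\[
V^2=\big(H_4(A)+4H_2(A)+2\big)\big(H_2(B)+1\big),
\]
so $Y$ is one of the terms of this expansion. We have $\kappa_4(V)=60\cdot3-3\cdot2^2=168$ and $\EE(Y^2)=64$. Hence
\[
\Lambda(V,0,Y)=168-192<0 .
\]

If $q=2p$, then $p=q-p$ is even. We let $A$ have weight $p/2$ and take $V=H_2(A)$ and $Y=4H_2(A)$. This gives $\Lambda(V,0,Y)=48-96<0$.

If $q=3p$, we let $B$ have weight $p$ and take $V=B$ and $Y=H_2(B)$. This gives $\Lambda(V,0,Y)=-6$.

\subsection{Case $p<q<2p$}

The following lemma raises both orders and preserves their difference.

\begin{lemma}\label{lem.raise}
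Let $p$ and $a$ be positive integers. If $\kappa_4$ takes a negative value on $\cW_{p,\,p+2a}$, then it takes a negative value on $\cW_{p+a,\,p+3a}$.
\end{lemma}

\begin{proof}
Let $P\in\cW_{p,\,p+2a}$ have variance one and $\kappa_4(P)<0$. Let $B$ be a new variable of weight $a$, and set
\[
V=BP\in\cW_{p+a,\,p+3a},\qquad Y=H_2(B)\in\cW_{2a}.
\]
Since $V^2=(H_2(B)+1)P^2$ and $\EE(P^2)=1$, the variable $Y$ is a term of the Hermite expansion of $V^2$. Moreover, $\kappa_4(V)=3\EE(P^4)-3=3\kappa_4(P)+6$ and $\EE(Y^2)=2$. By \eqref{Lambda0},
\[
\Lambda(V,0,Y)=3\kappa_4(P)<0 .
\]
We conclude by applying Proposition \ref{prop.basic} to the pair $(p+a,p+3a)$.
\end{proof}

Now let $q<2p$ and $a=(q-p)/2$, so that $p>2a$. Choose $j\ge1$ such that $p_0=p-ja$ lies in $[a,2a]$. Then $q_0=p_0+2a$ satisfies $2p_0\le q_0\le3p_0$. By Section \ref{sec.base}, the fourth cumulant takes a negative value on $\cW_{p_0,q_0}$. After $j$ applications of Lemma \ref{lem.raise}, it takes a negative value on $\cW_{p,q}$.

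\subsection{Case $q=5p$}

In this case we use a nonzero $R$. Let $A,u_1,\dots,u_n$ be independent, where $A$ has weight $2p$ and each $u_i$ has weight $p$. Put
\[
G=\sum_{i=1}^nH_3(u_i)\in\cW_{3p},\qquad T=\sum_{i=1}^nH_4(u_i)\in\cW_{4p}.
\]
With $\lambda=2n^{1/4}$ and $\mu=\frac34n^{-1/4}$, define
\[
V=AG,\qquad R=\lambda H_2(A)-\mu T,\qquad Y=(6n+4\lambda^2)H_2(A)+9T .
\]
Then $V\in\cW_{5p}$ and $R,Y\in\cW_{4p}$. The expansion of $V^2$ contains the term $9H_2(A)T$, which has weight $8p$ and cannot be reached by $Y$. The cross term of $R^2$ cancels part of it. The scales of $\lambda$ and $\mu$ are chosen so that the two square terms of $R^2$ contribute only at order $n$.

The pair $(G,T)$ is a sum of $n$ independent, identically distributed, centered vectors. From \eqref{squares} we obtain
\[
\EE(G^2)=6n,\quad \EE(T^2)=24n,\quad \EE(GT)=0,\quad
\EE(G^2T)=216n,\quad \kappa_4(G)=3240n .
\]
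All joint cumulants of $(G,T)$ are proportional to $n$, and therefore
\[
\EE(T^3)=O(n),\qquad \Cov(G^2,T^2)=O(n),\qquad \Var(T^2)=1152n^2+O(n).
\]

We now compute the three terms of \eqref{Lambda}. The first is
\begin{equation}\label{five1}
\kappa_4(V)=3\EE(G^4)-3(6n)^2=216n^2+9720n .
\end{equation}
Since $2\lambda\mu=3$, the expansion of $R^2-Y$ in Hermite polynomials of $A$ is
\[
R^2-Y=\lambda^2H_4(A)-(6n+3T)H_2(A)+\big(\mu^2T^2-9T+2\lambda^2\big).
\]
Also $V^2=G^2H_2(A)+G^2$. By orthogonality in $A$,
\begin{align}
\Cov(V^2,R^2-Y)&=-2\EE\big(G^2(6n+3T)\big)+\Cov(G^2,\mu^2T^2-9T)\nonumber\\
&=-72n^2-1296n-1944n+O(\sqrt n)\nonumber\\
&=-72n^2-3240n+O(\sqrt n).\label{five2}
\end{align}
In the same way,
\begin{align}
\Var(R^2-Y)&=24\lambda^4+2\EE\big((6n+3T)^2\big)+\mu^4\Var(T^2)-18\mu^2\EE(T^3)+81\EE(T^2)\nonumber\\
&=384n+(72n^2+432n)+\tfrac{729}2n+1944n+O(\sqrt n)\nonumber\\
&=72n^2+\tfrac{6249}{2}n+O(\sqrt n).\label{five3}
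\end{align}
When \eqref{five1}--\eqref{five3} are inserted in \eqref{Lambda}, the terms of order $n^2$ cancel. What remains is
\[
\Lambda(V,R,Y)=\Big(9720-19440+\frac{18747}{2}\Big)n+O(\sqrt n)=-\frac{693}{2}\,n+O(\sqrt n),
\]
which is negative for large $n$. Theorem \ref{thm.main} is proved. \qed

\subsection{General sets of orders}

\begin{theorem}\label{thm.sets}
For a finite nonempty set $S$ of positive integers, consider the following statements.
\begin{itemize}
\item[(a)] No two elements of $S$ have the same parity.
\item[(b)] There is a constant $C$ such that $\Var\Gamma(F)\le C|\kappa_4(F)|$ for all $F\in\cH_S$.
\item[(c)] The fourth moment theorem holds on $\cH_S$.
\item[(d)] A finite moment theorem holds on $\cH_S$.
\item[(e)] Any two elements $p<q$ of $S$ of the same parity satisfy $q>3p$ and $q\ne5p$.
\end{itemize}
Then $(a)\Leftrightarrow(b)\Rightarrow(c)\Rightarrow(d)\Rightarrow(e)$. In particular, (d) implies $|S|\le2+2\log_3(\max S)$. All five statements are equivalent if $S\subset[d,3d]$, if $S=\{d,d+1,\dots,N\}$, or if $S=\{d,d+2,\dots,d+2j\}$.
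\end{theorem}

\begin{proof}
\emph{Step 1: $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)$.} These implications are known \cite{np09,bks}, and we recall the argument. The case of a single chaos is covered by Section 2.1. Let $F\in\cH_p$ and $G\in\cH_q$, where $p<q$ have opposite parity. Changing the sign of the isonormal process shows that $\EE(F^3G)=\EE(FG^3)=0$. Hence
\[
\kappa_4(F+G)=\kappa_4(F)+\kappa_4(G)+6\Cov(F^2,G^2),
\]
and the three terms are nonnegative. On the other hand,
\[
\Gamma(F+G)=\Gamma(F)+\Gamma(G)+\Big(\frac1p+\frac1q\Big)\langle DF,DG\rangle_\HH .
\]
Statement (b) follows from the case of a single chaos and \eqref{mixed}. The first inequality in \eqref{ms} shows that (b) implies (c), and (c) gives (d) with $m=4$.

\medskip\noindent
\emph{Step 2: $(b)\Rightarrow(a)$.} Suppose that $S$ contains $p<q$ with $q-p=2a$. Let $\xi$, $A$ and $B$ be independent, with weights $p$, $a$ and $q-a$. Put $H=H_2(A)$ and
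\[
P_\varepsilon=\xi\Big(1-\frac{\varepsilon^2}2H\Big)+\varepsilon AB\in\cW_{p,q}.
\]
Given $A$, this variable is centered Gaussian with variance $1+\varepsilon^2+\varepsilon^4H^2/4$. By \eqref{total4},
\[
\kappa_4(P_\varepsilon)=\tfrac{3}{16}\varepsilon^8\Var(H^2)=\tfrac{21}2\varepsilon^8 .
\]
From \eqref{gammaw} and the identity $q-a=(p+q)/2$, we get
\begin{align*}
\Gamma_w(P_\varepsilon)&=\Big(1-\frac{\varepsilon^2}2H\Big)\Big(1-\frac{p\,\varepsilon^2}{2q}H\Big)
+\frac{q-a}{q}\varepsilon^2A^2+\frac aq\big(\varepsilon B-\varepsilon^2\xi A\big)^2\\
&=1+\varepsilon^2+\frac aq\varepsilon^2H_2(B)+O(\varepsilon^3),
\end{align*}
where the remainder is measured in $L^2$. Thus $\Var\Gamma_w(P_\varepsilon)\sim2a^2q^{-2}\varepsilon^4$ as $\varepsilon\to0$. If (b) held, \eqref{transfer} would give $\Var\Gamma_w(P_\varepsilon)\le C\kappa_4(P_\varepsilon)$ for all $\varepsilon$, which is impossible.

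\medskip\noindent
\emph{Step 3: the remaining assertions.} A finite moment theorem on $\cH_S$ restricts to $\cH_p\oplus\cH_q$ for any $p,q\in S$. Hence Theorem \ref{thm.main} gives $(d)\Rightarrow(e)$. Under (e), each parity class contains at most $1+\log_3(\max S)$ elements of $S$. Finally, if one of the listed sets violates (a), it contains two elements $p<q\le3p$ of the same parity. For the last two families one can take $(d,d+2)$. Thus (e) implies (a) for these sets.
\end{proof}

\begin{remark}
Pairs of the same parity with $q>3p$ and $q\ne5p$, such as $(1,7)$ and $(2,8)$, are not covered by Theorem \ref{thm.main}. For these pairs statement (b) fails. Moreover, by Proposition \ref{prop.reduction}, a single polynomial with negative fourth cumulant would exclude every finite moment theorem. We do not know whether such a polynomial always exists.
\end{remark}

\section{Application to the Breuer--Major theorem}

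The Breuer--Major theorem \cite{bm}, in the vector-valued form of \cite{arc}, concerns the sums
\[
Y_n=\frac1{\sqrt n}\sum_{j=1}^ng(X_j),
\]
where $(X_j)$ is a stationary Gaussian sequence in $\R^\nu$. Let the $X_j$ be independent and standard, and suppose that $g(X_1)$ is centered with variance one. If $g(X_1)$ belongs to a single chaos of order $d\ge2$, Theorem \ref{thm.fixed} shows that $\dtv(Y_n,Z)$ has exact order $n^{-1/2}$ or $n^{-1}$. Once a component of order $d+2$ is allowed, the rate can be an arbitrarily high power of $1/n$.

\begin{cor}
Let $d\ge1$ and $k\ge3$. There exist $\nu\ge1$ and a polynomial $g$ on $\R^\nu$, of Hermite rank $d$ and degree $d+2$, such that $\EE(Y_n^2)=1$ and $\kappa_3(Y_n)=\kappa_4(Y_n)=0$ for all $n$, while
\[
\dtv(Y_n,Z)\sim c\,n^{-(k-1)},\qquad \sqrt{\Var\Gamma(Y_n)}=c'\,n^{-1/2}
\]
for some constants $c,c'>0$.
\end{cor}

\begin{proof}
Let $F=g(X_1)$ be given by Theorem \ref{thm.main} for the pair $(d,d+2)$. Its cumulants of orders $3,\dots,2k-1$ vanish, and so do those of $Y_n$. Since $F$ is not Gaussian and $\kappa_4(F)=0$, inequality \eqref{ms} shows that $F$ does not lie in a single chaos. Hence $g$ has the stated rank and degree. The first inequality in \eqref{ms} also gives $\Var\Gamma(F)>0$. As $\Gamma(Y_n)$ is the average of $n$ independent copies of $\Gamma(F)$, the second formula follows.

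The variable $F$ is a nonconstant polynomial of a Gaussian vector, so it has a density and moments of all orders. For normalized sums of independent copies of such a variable, the Edgeworth expansion through order $n^{-r/2}$ has error $o(n^{-r/2})$ in total variation, for every $r$; see \cite[Theorem 19.5]{br}. For $r=2k-2$, this expansion has density
\[
\frac{e^{-x^2/2}}{\sqrt{2\pi}}\Big(1+\frac{\kappa_{2k}(F)}{(2k)!\,n^{k-1}}H_{2k}(x)\Big).
\]
This proves the first formula, with $c=|\kappa_{2k}(F)|\,\EE|H_{2k}(Z)|/(2\,(2k)!)$.
\end{proof}

\section{Appendix}

We prove here the two lemmas used in Sections 2 and 3. The first rests on the convergence of elementary symmetric polynomials to Hermite polynomials, as in \cite{rv}.

\begin{lemma}\label{lem.transfer}
For every $P\in\cW_S$ there is a sequence $F_n\in\cH_S^0$ satisfying \eqref{transfer}.
\end{lemma}

\begin{proof}
Consider first one variable of weight $w$. Let $\pi_1,\pi_2,\dots$ be products of $w$ standard Gaussian variables of the isonormal process, all the factors being independent. The $\pi_l$ are independent, identically distributed elements of $\cH_w$ with variance one. Set $U_{0,n}=1$ and
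\[
U_{k,n}=n^{-k/2}\sum_{l_1,\dots,l_k}\pi_{l_1}\cdots\pi_{l_k}\in\cH_{kw},
\]
where the sum runs over distinct indices in $\{1,\dots,n\}$. For fixed $k$, these variables are bounded in $L^2$, hence in every $L^r$. Direct multiplication gives
\[
U_{1,n}U_{k,n}=U_{k+1,n}+k\,\frac{n-k+1}{n}\,U_{k-1,n}
+k\,n^{-(k+1)/2}\sum_{l_1,\dots,l_k}(\pi_{l_1}^2-1)\pi_{l_2}\cdots\pi_{l_k}.
\]
In the last sum, terms with different index sets are orthogonal. The last term therefore has second moment $O(1/n)$, and it tends to zero in every $L^r$. Comparing with the recursion for the Hermite polynomials, we obtain by induction on $k$ that
\begin{equation}\label{herm}
U_{k,n}-H_k(U_{1,n})\to0\quad\text{in every }L^r,\ r<\infty.
\end{equation}

Carry out this construction independently for each variable $\xi_i$ of $P$, obtaining variables $U_{k,n}^{(i)}$. Let $F_n$ be the result of replacing each $H_k(\xi_i)$ by $U^{(i)}_{k,n}$ in the Hermite expansion of $P$. Then $F_n\in\cH_S^0$, and the same replacement applied to $P^\sharp$ yields $-L^{-1}F_n$. Write $U_n=(U^{(i)}_{1,n})_i$. By \eqref{herm}, the differences
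\[
F_n-P(U_n)\qquad\text{and}\qquad -L^{-1}F_n-P^\sharp(U_n)
\]
tend to zero in every $L^r$. They are polynomials of bounded degree, so their Malliavin derivatives tend to zero in every $L^r$ as well.

The vectors $DU^{(i)}_{1,n}$ are orthogonal in $\HH$ for different $i$. Moreover, $\|DU^{(i)}_{1,n}\|_\HH^2$ is the average of $n$ independent, identically distributed variables with mean $w_i$ and moments of all orders. By the chain rule,
\[
\Gamma(F_n)-\Gamma_w(P)(U_n)\to0\quad\text{in }L^2 .
\]
Finally, $U_n$ converges in law to $(\xi_i)_i$ by the central limit theorem, and it is bounded in every $L^r$. All its joint moments therefore converge, and \eqref{transfer} follows.
\end{proof}

\begin{lemma}\label{lem.cancel}
Let $\mathcal C$ be a class of symmetric random variables with moments of all orders, closed in law under scalar multiplication and finite independent sums. Suppose that $\kappa_{2k}$ takes both signs on $\mathcal C$ for every $k\ge2$. Then for every $k\ge2$ there exist $E_k^+,E_k^-\in\mathcal C$ with
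\[
\kappa_{2j}(E_k^\pm)=0\quad\text{for }2\le j<k,\qquad \kappa_{2k}(E_k^\pm)=\pm1 .
\]
\end{lemma}

\begin{proof}
For $k=2$ it suffices to rescale. Suppose that $E_j^\pm$ have been constructed for $2\le j\le k$. Given $v=(v_2,\dots,v_k)\in\R^{k-1}$, consider an independent sum
\[
G(v)=\sum_{j=2}^k\lambda_jE_j^{\sigma_j},\qquad \lambda_j\ge0,\quad \sigma_j\in\{+,-\}.
\]
The conditions $\kappa_{2j}(G(v))=v_j$ read
\[
\sigma_j\lambda_j^{2j}=v_j-\sum_{i<j}\lambda_i^{2j}\kappa_{2j}(E_i^{\sigma_i}),\qquad 2\le j\le k,
\]
and they can be solved successively. The $\lambda_j$ remain bounded when $v$ ranges over a bounded set, and hence so does $\kappa_{2k+2}(G(v))$.

Choose $F\in\mathcal C$ such that $\kappa_{2k+2}(F)$ is nonzero and has the desired sign. Define
\[
v^{(n)}_j=-n^{j/k-1}\kappa_{2j}(F),\qquad 2\le j\le k.
\]
The vectors $v^{(n)}$ are bounded in $n$. Let $G_1,\dots,G_n$ be independent copies of $G(v^{(n)})$, independent of $F$, and put
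\[
F_n=F+n^{-1/(2k)}(G_1+\cdots+G_n).
\]
For $2\le j\le k$ we have $\kappa_{2j}(F_n)=\kappa_{2j}(F)+n^{1-j/k}v_j^{(n)}=0$, whereas
\[
\kappa_{2k+2}(F_n)=\kappa_{2k+2}(F)+O(n^{-1/k}).
\]
For large $n$, a suitable multiple of $F_n$ is the required variable $E_{k+1}^\pm$.
\end{proof}

\end{document}
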